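# Pattern distributions that are not moment sequences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a permutation pattern $\tau$, let
$$P_n^\tau(x)=\sum_{\sigma\in S_n}x^{\mathrm{occ}_\tau(\sigma)},$$
where $\mathrm{occ}_\tau$ counts occurrences of $\tau$. A sequence is *Stieltjes* if it is the moment sequence of a positive measure on $[0,\infty)$. Such a sequence is log-convex. Blitvić and Steingrímsson [2] and Bostan, Elvey Price, Guttmann and Maillard [4] studied which pattern-counting sequences have this property.

An occurrence of the vincular pattern 1-23 is a pair $j<i$ with $\sigma_j<\sigma_i<\sigma_{i+1}$. An occurrence of 1-32 is a pair $j<i$ with $\sigma_j<\sigma_{i+1}<\sigma_i$. Under reversal and complementation, the twelve patterns of length three with one dash form three classes, represented by 1-23, 1-32 and 2-13 [5].

**Previous results.**

- For 2-13, the continued fraction of Claesson and Mansour [6] (see also [1, §7.1]) shows that $(P_n^\tau(x))$ is Stieltjes for every $x\ge0$.
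- For 1-23 and 1-32, one gets the Bell numbers at $x=0$ [5] and $n!$ at $x=1$. Both are Stieltjes. **Deb [7, Conjecture A.2] conjectured that both sequences are Stieltjes for every $x\ge0$.** To my knowledge, no other value of $x$ had been decided.
- For classical patterns at $x=0$, the property holds for monotone patterns and for 1342 (Rains; Elvey Price; see [4, 9]). Whether it holds for all classical patterns is open, and so is log-convexity [9].
- The counterexamples I know concern consecutive patterns: avoidance of consecutive 132 [2], and certain packings [3].

We disprove Deb's conjecture for both classes.

**Theorem 1.**

(a) For every $x\in(0,1)$, the sequence $(P_n^{1\text{-}32}(x))_{n\ge0}$ is not Stieltjes.

(b) For every transcendental $x\in(0,1/5)$, the sequence $(P_n^{1\text{-}23}(x))_{n\ge0}$ is not Stieltjes.

Thus exactly four of the twelve patterns, those in the class of 2-13, give Stieltjes sequences for all $x\in[0,1]$. Failure is witnessed by a negative Hankel minor, so it is an open condition on $x$. In (b) it therefore occurs on an open subset of $(0,1/5)$ with countable complement.

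The analogue of Deb's conjecture for classical patterns fails for almost every pattern, and already for $2\times2$ minors.

**Theorem 2.** For a proportion of classical patterns $\tau\in S_k$ tending to $1$ as $k\to\infty$, there is $x_0<1$ such that $(P_n^\tau(x))_{n\ge0}$ is not log-convex for any $x\in(x_0,1)$.

Theorem 2 does not settle the avoidance question at $x=0$. Neither theorem concerns $x>1$.

**Method.** Bitonti, Deb and Sokal [1] read an increasing tree in label order, so that statistics become products of step weights. They then let vertices carry intervals of labels, which acts on generating functions by a geometric-series substitution [1, Proposition 2.2]. Our cluster expansion on a different tree also groups labels into intervals. It gives functional equations in place of continued fractions, and we show that no positive measure satisfies them. Theorem 2 has an independent proof by entropy.

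## 2. Interval-labelled trees and two functional equations

Fix $0<x<1$ and put
$$v_i=x^i-1,\qquad (x)_r=\prod_{i=1}^r(1-x^i),\qquad \ell_r(Y)=(1-x^r)Y+x^r.$$

For $\sigma\in S_n$, let $p(i)=\#\{j<i:\sigma_j<\sigma_i\}$. Taking $p(i)$ as the parent of $i$ gives the classical bijection from $S_n$ to increasing trees on $\{0,\dots,n\}$. We have $\sigma_i<\sigma_{i+1}$ exactly when $p(i)<p(i+1)$. Hence
$$x^{\mathrm{occ}_{1\text{-}32}}=\prod_{p(i)\ge p(i+1)}(1+v_{p(i+1)}),\qquad
x^{\mathrm{occ}_{1\text{-}23}}=\prod_{p(i)<p(i+1)}(1+v_{p(i)}).$$

Expand these products, as in the Goulden–Jackson cluster method. Join $i$ to $i+1$ whenever the term $v$ is chosen. This groups the labels into intervals. We remove the last interval $[m+1,n]$.

For 1-32, the parents in this interval weakly decrease from some $j\le m$. For 1-23, they strictly increase to some $j\le n-1$. In each case the remaining constraints $p(i)<i$ are automatic. Writing $h_d$ and $e_d$ for the complete and elementary symmetric polynomials, we get, for $n\ge1$,
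$$P_n=\sum_{m<n}P_m\sum_{j=0}^{m}h_{n-m-1}(v_0,\dots,v_j)\qquad\text{for 1-32},\tag{1}$$
$$P_n=\sum_{m<n}P_m\sum_{j=0}^{n-1}e_{n-m-1}(v_0,\dots,v_{j-1})\qquad\text{for 1-23}.\tag{2}$$

Let $G(y)=\sum_nP_ny^{-n-1}$, for now a formal series. We use Euler's identities
$$E(Y):=\prod_{i\ge1}\Bigl(1-\frac{x^i}{Y}\Bigr)=\sum_{r\ge0}c_rY^{-r},\qquad c_r=\frac{(-1)^rx^{r(r+1)/2}}{(x)_r},$$
$$\Phi(W):=\prod_{i\ge0}\Bigl(1+\frac{x^i}{W}\Bigr),\qquad \frac1{\Phi(W)}=\sum_{r\ge0}\frac{(-W)^{-r}}{(x)_r}\quad(|W|>1).$$

**Proposition 3.** For 1-32,
$$\sum_{r\ge0}\frac{c_rY^{-r}}{\ell_r(Y)}\bigl[G(x^{-r}Y)-G(Y-1)\bigr]=\frac{E(Y)}Y\bigl[1-(Y-1)G(Y-1)\bigr].\tag{3}$$
For 1-23, with $F_r(W)=(-W)^{-r}\Phi(W)G(1+W)/(x)_r$,
$$\sum_{r\ge0}\frac{F_r(x^{-r}V)-F_r(V-1)}{\ell_r(V)}=\frac1V-G(V).\tag{4}$$

*Proof.* Since $v_0=0$, (1) gives
$$yG(y)-1=\sum_mP_my^{-m-1}\sum_{j=0}^m\prod_{i=1}^j\frac1{1-v_i/y}.$$
Put $Y=y+1$. The product equals
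$$\Bigl(\frac yY\Bigr)^j\frac{E(x^{-j}Y)}{E(Y)}=\frac1{E(Y)}\sum_rc_rY^{-r}\Bigl(\frac{x^ry}{Y}\Bigr)^j.$$
Summing the finite geometric series in $j$, and using $Y-x^ry=\ell_r(Y)$, gives (3).

Let $\operatorname{Res}$ extract the coefficient of the power $-1$. By (2), for all $n\ge0$,
$$P_n-\delta_{n0}=\operatorname{Res}_y\;y^{n-1}G(y)\sum_{j<n}\prod_{i<j}(1+v_i/y).$$
Put $W=y-1$. The product equals $(W/y)^j\Phi(W)/\Phi(x^{-j}W)$. Expand $1/\Phi$ and sum over $j$:
$$P_n-\delta_{n0}=\operatorname{Res}_y\sum_rF_r(W)\frac{y^n-(x^rW)^n}{y-x^rW}.$$
Substitute $V=y$ in the terms containing $y^n$, and $V=x^rW$ in the others. The right side becomes
$$\operatorname{Res}_V\,V^n\sum_r\frac{F_r(V-1)-F_r(x^{-r}V)}{\ell_r(V)}.$$
This sum contains only negative powers of $V$, so (4) follows. ∎

## 3. From formal identities to measures

For a finite measure $\nu$ on $\mathbb R$, write $G_\nu(Y)=\int(Y-z)^{-1}\,d\nu(z)$. The first lemma is a version of Watson's uniqueness theorem.

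**Lemma 4.** Let $\nu_r$ be probability measures with $\int|z|^nd\nu_r\le3\,n!$ for all $n$. Let $u$ and $u_r$ be bounded and holomorphic on $|Y|>R\ge1$, with $\sum_r\sup|u_r|<\infty$. If the termwise expansion of $D=u+\sum_ru_rG_{\nu_r}$ in powers of $1/Y$ is zero, then $D=0$ on $\operatorname{Im}Y\ge2R$.

*Proof.* For $f$ with asymptotic expansion $\sum f_jY^{-j}$ on this half-plane, let $\|f\|$ be the least constant such that
$$\Bigl|f(Y)-\sum_{j<n}f_jY^{-j}\Bigr|\le\|f\|\,R^nn!\,|Y|^{-n}\qquad(n\ge0).$$
Cauchy's estimates give $\|u_r\|\le2\sup|u_r|$, and likewise for $u$. Expanding $1/(Y-z)$ with remainder gives $\|G_{\nu_r}\|\le6$. Since $\sum_{j\le n}j!(n-j)!\le3\,n!$, we have $\|fg\|\le3\|f\|\|g\|$. Thus $\|D\|<\infty$.

Taking $n=\lfloor|Y|/R\rfloor$ gives $|D(Y)|\le Ce^{-|Y|/(2R)}$. A bounded holomorphic function on a half-plane that decays exponentially along the boundary is zero, because its logarithmic integral is $-\infty$. ∎

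**Lemma 5.** Let $\nu_r$ be probability measures. Let $u_r$ be holomorphic near an open interval $I\subset\mathbb R$, with locally summable suprema. If $\sum u_rG_{\nu_r}$, defined off $\mathbb R$, extends holomorphically across $I$, then $\sum u_r\nu_r=0$ on $I$.

*Proof.* Let $J\subset I$ be a compact interval. Since $(u_r(Y)-u_r(z))/(Y-z)$ is holomorphic, the sum differs from the Cauchy transform of $\sum u_r\nu_r|_J$ by a function holomorphic across the interior of $J$. Apply Stieltjes inversion. ∎

In Sections 4 and 5, suppose for a contradiction that $P_n=\mathbb EX^n$, where $X\ge0$ has law $\mu$. The number $P_n$ lies between the $n$th Bell number and $n!$. Bell numbers grow faster than exponentially, so
$$\mu\text{ has unbounded support},\qquad \mathbb E(X+1)^n\le3\,n!.\tag{5}$$

Lemma 4 applies to the laws of $X+1$, $x^rX$ and $x^r(X-1)$. It shows that (3), respectively (4), holds with $G=G_\mu$ when the imaginary part of the variable is large. Complex conjugation gives the corresponding identity below the real axis.

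## 4. Proof of Theorem 1(a)

By analytic continuation, (3) holds off $\mathbb R$. The function $G(Y-1)$ is holomorphic across $(0,1)$. Also $G(x^{-r}Y)=x^rG_{\mu_r}(Y)$, where $\mu_r$ is the law of $x^rX$. Lemma 5 gives
$$\sum_{r\ge0}\frac{c_rY^{-r}}{1+x^{-r}Y-Y}\,\mu_r(dY)=0\qquad\text{on }(0,1).\tag{6}$$

**Step 1: restrict to a geometric progression.** For Borel sets $B\subset[1,1/x)$, put $\lambda(B)=\sum_{j\in\mathbb Z}\mu(x^jB)$. Let $m_j(z)$ be the density of $B\mapsto\mu(x^jB)$ with respect to $\lambda$. Write $z_j=x^jz$, so that $z_j<1$ exactly when $j\ge1$.

For $\lambda$-almost every $z$, we have $m_j\ge0$, $\sum_jm_j=1$ and, by (6),
$$\sum_{j\le s}\frac{c_{s-j}\,z_s^{\,j-s}\,m_j}{1+z_j-z_s}=0\qquad(s\ge1).\tag{7}$$
Fix such a $z$.

**Step 2: interpolate these relations.** Define entire functions
$$\Theta_j(Y)=(-1)^jx^{j(j-1)/2}z^j\prod_{i<j}(1-Y/z_i),$$
which satisfy $\Theta_{j+1}=(Y-z_j)\Theta_j$. Put
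$$H(Y)=\sum_{j\in\mathbb Z}\frac{m_j\Theta_j(Y)}{1+z_j-Y}.$$

Let $H_-$ be the part with $j\le0$. Because of the factor $x^{j(j-1)/2}$, it is meromorphic on $\mathbb C$, with poles only at the points $1+z_j\ge2$. For $j\ge1$ and $|Y|\le\rho$, where $0<\rho<1$, the recurrence gives $|\Theta_j(Y)|\le C_\rho\rho^j$. So $H$ is holomorphic in the unit disc.

We have $\Theta_j(z_s)=0$ for $j>s$. For $j\le s$, the identity $\binom j2-\binom s2=\binom{s-j+1}2-s(s-j)$ gives
$$\Theta_j(z_s)=\Theta_s(z_s)\,c_{s-j}\,z_s^{\,j-s}.$$
Thus (7) says that $H(z_s)=0$ for all $s\ge1$. Since $z_s\to0$, the function $H$ vanishes throughout the disc.

**Step 3: $m_j=0$ for all large $j$.** Let $\theta(Y)=\Theta_1(Y)\prod_{i\ge1}(1-z_i/Y)$. It is holomorphic on $\mathbb C\setminus\{0\}$ and has only simple zeros. On the annulus $z_1<|Y|<1$, the identity $H=0$ reads
$$S(Y):=\sum_{j\ge1}\frac{m_jY^{j-1}}{(1+z_j-Y)\prod_{i\ge j}(1-z_i/Y)}=-\frac{H_-(Y)}{\theta(Y)}.$$
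The right side has at most a simple pole at $1$. By dominated convergence, $(1-Y)S(Y)\to0$ as $Y\uparrow1$. Hence $S$ continues holomorphically through $1$.

Every summand of $S$ has nonnegative Laurent coefficients on the annulus. By Pringsheim's theorem, the part of the Laurent series of $S$ with nonnegative powers has radius of convergence greater than $1$. So the whole series converges at some real $Y_*>1$.

By positivity, the Laurent series of each summand also converges at $Y_*$. If $m_j>0$, this forces $Y_*<1+z_j$. Since $z_j\to0$, we get $m_j=0$ for all large $j$.

**Step 4: the support is bounded.** Now $H$ is meromorphic on $\mathbb C$ and identically zero. Its residue at $1+z_j$ gives $m_j\Theta_j(1+z_j)=0$. So $m_j>0$ implies $1+z_j=x^{-r}z_j$ for some $r\ge1$, and hence $z_j\le x/(1-x)$.

This holds for $\lambda$-almost every $z$. Therefore $\mu$ is supported in $[0,x/(1-x)]$, contradicting (5). ∎

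## 5. Proof of Theorem 1(b)

Let $x\in(0,1/5)$ be transcendental.

**Step 1: on $[0,1)$, $\mu$ is carried by $\{1-x^i:i\ge0\}$.** Identity (4) continues to all nonreal $V$ with $|V-1|>1$. The function $F_0(W)=\Phi(W)G(1+W)$ is holomorphic across $(-\infty,-1)$. Let $b\le0$ be maximal such that it extends holomorphically across $(-\infty,b)$.

Suppose $b<0$. Near $V=b$, the functions $G(V)$, $F_r(V-1)$ for $r\ge0$, and $F_r(x^{-r}V)$ for $r\ge1$ are holomorphic. A zero of $\ell_r$ causes no singularity in (4), because $x^{-r}V=V-1$ there. Since $\ell_0=1$, identity (4) extends $F_0$ across $b$, a contradiction.

So $b=0$. For $W<0$, the function $G(1+W)$ can therefore be singular only at the zeros $W=-x^i$ of $\Phi$.

**Step 2: an equation on $(0,\infty)$.** Write $\sum_rF_r(V-1)/\ell_r(V)=C(V)G(V)$. The expansion used in Proposition 3 gives, for $\operatorname{Re}V>2$,
$$C(V)=\sum_{j\ge0}V^{-j-1}\prod_{i=0}^{j-1}(V-1+x^i)
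=\frac1V+\Phi\Bigl(\frac{V-1}x\Bigr)\sum_{r\ge0}\frac{x^r(1-V)^{-r}}{(x)_r\,\ell_r(V)}.$$
The first series converges for $\operatorname{Re}V>1/2$. The second converges for $|V-1|>x$ off $(-\infty,0]$. So $C$ is holomorphic on $\mathbb C\setminus(-\infty,0]$.

Let $\nu_r$ be the law of $x^r(X-1)$. Then (4) becomes
$$\Phi(V)\sum_{r\ge0}(-1)^rb_r(V)G_{\nu_r}(V)=\frac1V+(C(V)-1)G(V),$$
where
$$b_r(V)=\frac{x^{r^2}}{(x)_r\,(1+x^{-r}V-V)\prod_{i=0}^{r-1}(V+x^i)}.$$
This holds off $\mathbb R$ by continuation. Put $a=(C-1)/\Phi$. Lemma 5 gives
$$\nu_0=a\mu+\sum_{r\ge1}(-1)^{r-1}b_r\nu_r\qquad\text{on }(0,\infty).\tag{8}$$

For $V\ge1$, the first series for $C$ gives $1<C(V)\le1/V+1/(1-x)$. Also $\Phi(V)\ge1+1/V$. Hence
$$0<a(V)\le\frac{1/V+1/4}{1+1/V}\le\frac58\qquad(V\ge1).\tag{9}$$
Moreover,
$$\sum_{r\ge1}\sup_{V>0}b_r(V)\le\sum_{r\ge1}\frac{x^{r(r+1)/2}}{(x)_r}=\prod_{i\ge1}(1+x^i)-1\le e^{1/4}-1<0.3.$$

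**Step 3: $\mu$ is carried by $\mathbb Z[x]$.** Let $T=(0,\infty)\setminus\mathbb Z[x]$ and $M=\mu(T)$. By Step 1, $\mu(T\cap(0,1])=0$, so $\nu_0(T)=M$. Also $\nu_r(T)\le M$, because $X\in\mathbb Z[x]$ implies $x^r(X-1)\in\mathbb Z[x]$. Evaluating (8) on $T$ gives $M\le(5/8+0.3)M$. Thus $M=0$.

**Step 4: a negative atom.** Write $m(u)=\mu(\{u\})$. For $V>0$, (8) gives
$$m(1+V)=a(V)m(V)+\sum_{r\ge1}(-1)^{r-1}b_r(V)\,m(1+x^{-r}V).\tag{10}$$

Since $x$ is transcendental, each element of $\mathbb Z[x]$ has a well-defined constant term. If $V\in\mathbb Z[x]$ is positive and has nonzero constant term, then $x^{-r}V\notin\mathbb Z[x]$ for $r\ge1$. In that case
$$m(1+V)=a(V)m(V).\tag{11}$$

Every atom $u>0$ has constant term at least $1$. For $u\le1$ this follows from Step 1. An atom $u>1$ with constant term at most $0$ would, by (11), make $u-1$ another such atom. Repeating this gives a contradiction.

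By (5), there are arbitrarily large atoms $Z$. For such a $Z$:

- $m(1+Z)>0$, by (9) and (11);
- $m(1+x^{-r}Z)=0$ for $r\ge1$, by Step 3;
- $m(xZ)=m(x^2Z)=0$, since these points have constant term $0$.

Apply (10) at $V=xZ$ and then at $V=x^2Z$:
$$m(1+x^2Z)=\bigl[b_1(x^2Z)\,b_1(xZ)-b_2(x^2Z)\bigr]\,m(1+Z).$$
As $V\to\infty$, $b_r(V)$ is asymptotic to a positive multiple of $V^{-r-1}$. The first term in the bracket has order $Z^{-4}$, and the second has order $Z^{-3}$. So $m(1+x^2Z)<0$ for large $Z$, a contradiction. ∎

## 6. Proof of Theorem 2

Let $U_{(1)}<\dots<U_{(k)}$ and $V_{(1)}<\dots<V_{(k)}$ be independent sets of uniform order statistics on $[0,1]$. Put $Z_i=(U_{(i)},V_{(\tau(i))})$. These are $k$ uniform points conditioned to form the pattern $\tau$. The average of their densities is
$$g(u,v)=k\sum_{i=1}^kp_i(u)p_{\tau(i)}(v),\qquad p_i(u)=\binom{k-1}{i-1}u^{i-1}(1-u)^{k-i}.$$

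**Lemma 6.** For uniformly random $\tau\in S_k$, we have $\|g-1\|_2^2\to\pi/4$ in probability, and $\mathbb E\int g^{5/2}=O(1)$.

*Proof.* The matrix $A_{ij}=k\int p_ip_j$ is positive semidefinite and doubly stochastic, and
$$f(\tau):=\int g^2=\sum_{i,j}A_{ij}A_{\tau(i)\tau(j)}.$$
The beta integral gives
$$d_i:=A_{ii}=\frac{k\,((k-1)!)^2}{(2k-1)!}\binom{2i-2}{i-1}\binom{2k-2i}{k-i}.$$
The products of binomial coefficients sum to $4^{k-1}$. Stirling's formula then gives $\operatorname{tr}A\sim\sqrt{\pi k}/2$ and $\sum d_i^2=O(\log k)$. Therefore
$$\mathbb Ef=\frac{(\operatorname{tr}A)^2}{k}+\frac{(k-\operatorname{tr}A)^2}{k(k-1)}\longrightarrow\frac\pi4+1.$$

Put $B_{ab}=\sum_lA_{al}A_{\tau(l)b}\ge0$. Since $0\preceq A\preceq I$, we have $\sum B_{ab}^2\le f$. Exchanging $\tau(i)$ and $\tau(j)$ adds $k(p_i-p_j)\otimes(p_{\tau(j)}-p_{\tau(i)})$ to $g$. The resulting change in $f$ satisfies
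$$\Delta_{ij}f\le2B_{i,\tau(j)}+2B_{j,\tau(i)}+(d_i+d_j)(d_{\tau(i)}+d_{\tau(j)}).$$
The operator $\sum_{i<j}(1-(i\,j))$ on functions on $S_k$ has spectral gap $k$ [8]. Hence
$$\operatorname{Var}f\le\frac1k\sum_{i<j}\mathbb E(\Delta_{ij}f)_+^2=O\Bigl(\frac{\mathbb Ef+(\sum d_i^2)^2}k\Bigr)\to0.$$
Since $\|g-1\|_2^2=f-1$, the first assertion follows.

Fix $(u,v)$. The numbers $kp_i(u)p_j(v)$ sum to $k$. By the standard bound on binomial probabilities, each is at most $\kappa=C[u(1-u)v(1-v)]^{-1/2}$. Expanding powers gives $\mathbb Eg^2\le\kappa+2$ and $\mathbb Eg^3\le\kappa^2+6\kappa+5$ for $k\ge3$. By Cauchy–Schwarz, $\mathbb Eg^{5/2}\le C'(1+\kappa)^{3/2}$, which is integrable on the square. ∎

For a probability measure $\nu$ on the square, let $t(\nu)$ be $k!$ times the probability that $k$ independent $\nu$-points have distinct coordinates and form $\tau$. This event is open, so $t$ is lower semicontinuous. For a density $\rho$, we have $t(\rho)=\mathbb E\prod_i\rho(Z_i)$.

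Put $\varphi(s)=s\log s-s+1$. The relative entropy of $\rho$ is $\mathcal H(\rho)=\int\varphi(\rho)$.

**Lemma 7.** Fix $h,M>0$, and let $k$ be sufficiently large in terms of $h$ and $M$. Suppose $\|g-1\|_2\le0.9$ and $\int g^{5/2}\le M$. Then every probability density with $\mathcal H(\rho)\le h/k^2$ satisfies
$$t(\rho)>t_0:=\exp\bigl(-0.9\sqrt{2h}-1\bigr).$$

*Proof.* Fix $\eta\in(0,1/2)$ and let $D=\{|\rho-1|>\eta\}$. Put $\psi=\log\rho$ off $D$ and $\psi=0$ on $D$.

On $D$ we have $1+|\rho-1|\le C_\eta\varphi(\rho)$. So $|D|$ and $\int_D|\rho-1|$ are $O(k^{-2})$. Off $D$ we have $\varphi(\rho)=\int_0^\psi se^s\,ds\ge(1-\eta)\psi^2/2$ and $\psi\ge\rho-1-\psi^2$. Consequently
$$k\|\psi\|_2\le\sqrt{2h/(1-\eta)},\qquad \int\psi\ge-O(k^{-2}).$$

Let $\Omega$ be the event that no $Z_i$ lies in $D$. By Hölder's inequality,
$$\mathbb P(\Omega^c)\le k\int_Dg\le kM^{2/5}|D|^{3/5}=O(k^{-1/5}).$$
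Let $\tilde g$ be the density of $k^{-1}\sum_i\mathbb P(Z_i\in\cdot\,,\Omega^c)$. Then $0\le\tilde g\le g$, and Hölder's inequality gives $\int\tilde g^2\le\mathbb P(\Omega^c)^{1/3}M^{2/3}=o(1)$. Thus
$$\mathbb E\Bigl[1_\Omega\sum_i\psi(Z_i)\Bigr]=k\int\psi\,(g-\tilde g)\ge-0.9\sqrt{2h/(1-\eta)}-o(1).$$
Jensen's inequality conditional on $\Omega$ gives the same lower bound for $\log t(\rho)$. Choose $\eta$ small enough. ∎

*Proof of Theorem 2.* Take $b=200$ and $h=(b+2)^2/2$. Then $e^bt_0=e^{17.2}>h$.

Since $\pi/4<0.81$, Lemma 6 and Markov's inequality show that a proportion at least $1-O(1/M)-o(1)$ of patterns satisfy the hypotheses of Lemma 7. As $M$ is arbitrary, it suffices to treat these patterns. Fix one, with $k$ large enough that Lemma 7 applies and $(1+b/k)^{k-1}t_0>h$.

Write $x=e^{-\varepsilon}$ and define $N$ by $\varepsilon N^{k-1}=(k!)^2/k^2$. Then $N\to\infty$ as $x\uparrow1$. Put $d=\lfloor N/k\rfloor$ and
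$$n_1=(k-1)d,\qquad n_2=kd,\qquad n_3=(k+b)d.$$
Let $L(n)=-\log(P_n^\tau(x)/n!)\ge0$. By Jensen's inequality,
$$L(n_2)\le\frac{\varepsilon}{k!}\binom{n_2}k\le\frac N{k^2}.$$

If the sequence is log-convex, then $(b+1)\log P_{n_2}\le b\log P_{n_1}+\log P_{n_3}$. Use Stirling's formula, together with $\varphi(1-s)\le s^2$ and $\varphi(1+s)\le s^2/2$:
$$L(n_3)\le(b+1)L(n_2)+n_2\bigl[b\,\varphi(1-\tfrac1k)+\varphi(1+\tfrac bk)\bigr]+o(N)\le\frac{(h-1)N}{k^2}+o(N).\tag{12}$$

Now generate a uniform permutation of length $n=n_3$ from $n$ independent uniform points, with empirical measure $\hat\nu$. Then $t(\hat\nu)=(k!)^2\,\mathrm{occ}_\tau/n^k$, so
$$e^{-L(n)}\le\mathbb P\bigl(t(\hat\nu)\le t_0\bigr)+\exp\bigl(-n(n/N)^{k-1}t_0/k^2\bigr).$$
The set $\{t\le t_0\}$ is closed. By Lemma 7, the relative entropy on it is at least $h/k^2$. Sanov's theorem bounds the first term by $\exp(-nh/k^2+o(n))$. The second term satisfies the same bound by the choice of $k$.

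Thus $L(n_3)\ge hN/k^2-o(N)$. This contradicts (12) for all $x$ sufficiently close to $1$. ∎
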